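\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\bf R}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\bo}{\partial\Omega}

\title[Multiwave tomography with unknown source and speed]{Exponential instability and generic uniqueness in multiwave tomography with unknown source and speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the sound speed and the source from one thermoacoustic measurement. We show that near every smooth pair, the non-linear problem has no stability better than logarithmic, for either unknown. In odd dimensions, we find the modulus of continuity of the linearization at a constant speed up to an iterated logarithm. We also prove that for every simple speed and a generic smooth source, the data determine both unknowns. An example shows that for some observation times, genericity cannot be dropped.
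\end{abstract}

\maketitle

\section{Introduction}
In thermoacoustic and photoacoustic tomography, a short pulse of radiation heats the tissue, which expands and emits ultrasound. The pressure $u$ is modeled by
\begin{equation}\label{1}
\left\{
\begin{array}{rcll}
(\partial_t^2-c^2\Delta)u&=&0&\mbox{in $\R\times\R^n$},\\
u|_{t=0}&=&f,\\
\partial_tu|_{t=0}&=&0.
\end{array}\right.
\end{equation}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with a smooth strictly convex boundary. Let $X$ be the Fr\'echet space of real $C^\infty(\R^n)$ functions supported in $\bar\Omega$. A \emph{speed} is a function $c>0$ with $c-1\in X$, and a \emph{pair} $(c,f)$ consists of a speed and a source $f\in X$. The data are
\[
\Lambda_cf:=u|_{[0,T]\times\bo}.
\]
We write $T(c)\le\infty$ for the supremum of the lengths of the geodesics of $g=c^{-2}\d x^2$ in $\bar\Omega$, and call $c$ non-trapping if $T(c)<\infty$.

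If $c$ is known, $f$ is recovered stably when $T>T(c)/2$, see \cite{SU09}. The case of a known $f$ is treated in \cite{SU-C}. When both are unknown, uniqueness has been proved under structural assumptions: radial speeds \cite{FH}, harmonicity or monotonicity conditions \cite{LU,KM,KU}, and piecewise constant speeds with spherical inclusions \cite{KL}. For dimension one, see \cite{F}. Stability is known for a finite dimensional family of speeds \cite{KL}, and when the two unknowns, or their perturbations, are tied to each other \cite{Ac,Mo,MZ}.

Stefanov and Uhlmann \cite{SU13} showed that the linearization with respect to $(c,f)$ has no Lipschitz or conditional H\"older stability in Sobolev spaces. They left open whether the non-linear problem is unstable, and whether either problem has a unique solution. In this paper we address these questions. Below, $\|\cdot\|_s$ is the norm in $H^s(\R^n)$, and $m>n/2+2$ is any fixed integer.

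\begin{theorem}\label{thm1}
Let $(c,f)$ be any pair, and let $T<\infty$, $\sigma\ge0$, $r>0$. There is $C>0$ such that for every small $\eps>0$, there are pairs $(c_\pm,f_\pm)$ with
\[
\|c_\pm-c\|_m+\|f_\pm-f\|_m<r,\qquad
\|\Lambda_{c_+}f_+-\Lambda_{c_-}f_-\|_{H^\sigma([0,T]\times\bo)}\le\eps,
\]
while for all $0\le s\le m$,
\[
\|c_+-c_-\|_s\ge C^{-1}|\log\eps|^{s-m},\qquad
\|f_+-f_-\|_s\ge C^{-1}|\log\eps|^{s-m-2}.
\]
\end{theorem}

Thus H\"older stability fails in every neighborhood of every pair, even if one only wants $f$. For the linearization, the exponent $m$ is optimal. Write $\delta\Lambda_f\{\delta f,p\}=z|_{[0,T]\times\bo}$ for the linearization at $(1,f)$, where $p=\delta c^2$ and
\begin{equation}\label{lin}
(\partial_t^2-\Delta)z=p\Delta u,\qquad z|_{t=0}=\delta f,\quad\partial_tz|_{t=0}=0.
\end{equation}
Fix $\sigma\ge1$, and fix $M$ so that $\mathcal F=\{f\in X;\ \int f\,\d x=1,\ \|f\|_m<M\}$ is not empty. Let $\Phi(\eps)$ be the supremum of $\|\delta f\|_0+\|p\|_0$ over all $f\in\mathcal F$ and $\delta f,p\in X$ with
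\[
\|\delta f\|_m+\|p\|_m\le1,\qquad\|\delta\Lambda_f\{\delta f,p\}\|_{H^\sigma}\le\eps.
\]

\begin{theorem}\label{thm2}
Let $n$ be odd and $2\diam\Omega<T<\infty$. Then for small $\eps$,
\[
\frac1C\Big(\frac1{|\log\eps|}\Big)^m\le\Phi(\eps)\le C\Big(\frac{\log|\log\eps|}{|\log\eps|}\Big)^m.
\]
In particular, $\delta\Lambda_f$ is injective on $X\times X$ whenever $\int f\,\d x\ne0$.
\end{theorem}

Despite the instability, the non-linear problem typically has a unique solution. Recall that the \emph{lens data} of $c$ assign to each unit vector entering $\Omega$ the length, the exit point and the exit direction of the geodesic it generates.

\begin{theorem}\label{thm3}
For every non-trapping $c$, there is a dense $G_\delta$ set $\mathcal R_c\subset X$ with the following property. Let $f\in\mathcal R_c$, and let $(\tilde c,\tilde f)$ be any pair with $\Lambda_{\tilde c}\tilde f=\Lambda_cf$, where either $T=\infty$ or $2T>\max\{T(c),T(\tilde c)\}$. Then $c$ and $\tilde c$ have the same lens data. Moreover, $(\tilde c,\tilde f)=(c,f)$ if one of the following holds:

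(a) all geodesics of $g$ in $\bar\Omega$ are minimizing, for example $g$ is simple;

(b) $n\ge3$ and $(\bar\Omega,g)$ has a strictly convex foliation in the sense of \cite{SUV}.
\end{theorem}

Condition (a) holds for all $c$ near $1$. The competing pair is not assumed to be generic or close to $(c,f)$. The bound on $T$ cannot be lowered in general: for $c=1$ in a ball of radius $R>T$, sources near the center are invisible. Genericity cannot be removed from the statement either.

\begin{theorem}\label{thm4}
Let $\Omega=\{|x|<R\}\subset\R^3$. Let $f\in X$ be radial and supported in $|x|\le\rho<R$, and let $T<3R-\rho$. Then every neighborhood of $1$ in $1+X$ contains a continuum of speeds $c$ with the same data $\Lambda_cf$.
\end{theorem}

These speeds are simple, with $T(c)$ close to $2R$. So uniqueness can fail even for $T>T(c)$. We do not decide whether \emph{every} pair with $f\ne0$ is determined when $T$ is large, and we prove no upper bound for the modulus of the non-linear problem.

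Deducing exponential instability from a dimension count goes back to Mandache \cite{Ma}; see \cite{KRS} for a general theory and \cite{BLOS} for waves with active sources. Instead of entropy we use the Borsuk--Ulam theorem, as in the theory of non-linear widths \cite{DHM}. The proof of Theorem~\ref{thm2} uses all terms of the low frequency expansion whose leading terms are used in \cite{LU,KM,KU}. Lens data were recovered from one measurement in \cite{HLO}, with a known, specially designed singular source. In Theorem~\ref{thm3} the source is smooth and unknown.

\section{Preliminaries}
The operator $P=c^2\Delta$ is self-adjoint and non-positive in $L^2(\R^n;c^{-2}\d x)$, and $u=\cos(t\sqrt{-P})f$ is even in $t$. Set
\[
E=(-T,T)\times(\R^n\setminus\bar\Omega).
\]
By evenness and uniqueness for the exterior Dirichlet problem, $\Lambda_cf$ determines $u|_E$.

\begin{proposition}\label{pr1}
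If $c\ge1/M$ and $\|c-1\|_m\le M$, then
\[
\|\partial_t^ju(t)\|_{m+2-j}\le C(M)\|f\|_{m+2},\qquad 0\le j\le m+2,\quad t\in\R.
\]
\end{proposition}
\begin{proof}
By the spectral theorem, it is enough to show that $\|(1-P)^{k/2}v\|_0$ and $\|v\|_k$ are uniformly equivalent for $k=0,\dots,m+2$. For $k=0,1$, this follows by integration by parts. Since $m>n/2$, multiplication by $c^{\pm2}$ is uniformly bounded in $H^k$ for $0\le k\le m$. So $\|v\|_{k+2}$ is equivalent to $\|(1-P)v\|_k+\|v\|_k$, and we can pass from $k$ to $k+2$.
\end{proof}

The next proposition is standard. The argument for (a) is that of \cite{BLR}.

\begin{proposition}\label{pr2}
Let $\varphi\in L^2$ be supported in $\bar\Omega$, and $w=\cos(t\sqrt{-P})\varphi$.

(a) If $T(c)<2T<\infty$, then $\|\varphi\|_0\le C\|w\|_{L^2(E)}$.

(b) For every speed, $\displaystyle\lim_{S\to\infty}\frac2S\int_0^S\|w(t)\|^2_{L^2(\R^n\setminus\Omega)}\,\d t=\|c^{-1}\varphi\|_0^2$.
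\end{proposition}
\begin{proof}
By Rellich's theorem and elliptic unique continuation, $P$ has no eigenvalues. Hence the time mean of $\|c^{-1}w(t)\|_0^2$ tends to $\|c^{-1}\varphi\|_0^2/2$, and by the RAGE theorem the mean of $\|w(t)\|^2_{L^2(\Omega)}$ tends to $0$. This proves (b).

In case (a), every null bicharacteristic passes over $E$. Suppose only that $\varphi\in H^{-1}$ is supported in $\bar\Omega$ and $w|_E\in L^2$. By propagation of singularities, $w\in L^2((-t_0,t_0)\times\R^n)$ for some $t_0>0$. Since $\int_{-t_0}^{t_0}\cos^2(t\tau)\,\d t$ has a positive lower bound, $\varphi\in L^2$. The closed graph theorem gives
\[
\|\varphi\|_0\le C\big(\|w\|_{L^2(E)}+\|\varphi\|_{-1}\big).
\]
So the space of those $\varphi$ with $w|_E=0$ is finite dimensional. It consists of smooth functions, again by propagation of singularities, and it is invariant under $P$ because $Pw=w_{tt}$. As $P$ has no eigenvalues, this space is trivial. The term $\|\varphi\|_{-1}$ can then be removed by compactness.
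\end{proof}

\section{Instability of the non-linear problem}\label{sec3}
We show first that for waves with time frequencies essentially below $N$, the data are determined up to $e^{-N}$ by $O(N^n)$ numbers. Set $U(d)=\{x;\ \dist(x,\bo)<d\}$.

\begin{proposition}\label{pr3}
Given $d,\kappa>0$ and $T<\infty$, there are points $y_1,\dots,y_\nu$ in $[0,T]\times\bo$ with the following property. Let $v$ be a smooth solution of $v_{tt}=\Delta v$ in $(-1,T+1)\times U(d)$ such that
\begin{align}
\|\partial_t^jv(t)\|_{L^2(U(d))}&\le M(5N/\kappa)^j,&&0\le j<5N,\label{a1}\\
\partial_t^j\partial_x^\alpha v(y_i)&=0,&&j\le1,\ |\alpha|<N,\ i\le\nu.\label{a2}
\end{align}
Then $\|v\|_{H^\sigma([0,T]\times\bo)}\le e^{-N}$, provided $N\ge N_0$, with $N_0$ independent of $v$.
\end{proposition}
\begin{proof}
Let $U_k=U(d-kd/(4N))$, $0\le k\le2N$. Caccioppoli's inequality gives
\[
\|\nabla w\|_{L^2(U_{k+1})}\le C\big(N\|w\|_{L^2(U_k)}+N^{-1}\|\Delta w\|_{L^2(U_k)}\big).
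\]
Apply it to $w=\partial_t^j\partial_x^\alpha v$, for which $\Delta w=\partial_t^2w$. By induction on $|\alpha|$,
\[
\|\partial_t^j\partial_x^\alpha v(t)\|_{L^2(U_{|\alpha|})}\le MC_1^{|\alpha|}(5N/\kappa)^{j+|\alpha|},\qquad|\alpha|\le2N,\quad j+2|\alpha|<5N.
\]
By Sobolev embedding, for $N\ge n$ all $(t,x)$ derivatives of $v$ of order $N$ are bounded by $CM(C_2N)^{N+n}$ in $(-1,T+1)\times U(d/4)$. Here $C_2$ depends on $d,\kappa,n$ only.

Choose $r_0<\min\{1,d/4\}$ with $eC_2(n+1)r_0\le e^{-2}$, and choose $y_i$ so that the balls $B(y_i,r_0)$ cover $[0,T]\times\bo$. By \eqref{a2} and the equation, all derivatives of order less than $N$ vanish at $y_i$. By Taylor's formula, those of order $b\le\sigma+1$ are bounded in $B(y_i,r_0)$ by
\[
CM(C_2N)^{N+n}\frac{((n+1)r_0)^{N-b}}{(N-b)!}\le C'MN^{n+b}e^{-2N}.\qedhere
\]
\end{proof}

To achieve \eqref{a1}, we use Ehrenpreis' cutoffs. Let $\phi_N$ be the convolution of $5N$ copies of the uniform probability density on $[-\kappa/(5N),\kappa/(5N)]$. It is an even probability density supported in $[-\kappa,\kappa]$, and
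\begin{equation}\label{phi}
\|\phi_N^{(j)}\|_{L^1}\le(5N/\kappa)^j\quad(j<5N),\qquad\int t^2\phi_N\,\d t=\frac{\kappa^2}{15N}.
\end{equation}

We also need a space of oscillating perturbations. Fix a ball $B\Subset\Omega$ and a real $0\ne\psi_0\in C_0^\infty((0,1)^n)$. Let $V_\lambda$ be the real span of the functions $(\partial_1^m\psi_0)(\lambda x-k)$, where $k\in{\bf Z}^n$ and $\lambda^{-1}(k+[0,1]^n)\subset B$. For large $\lambda$,
\begin{equation}\label{V}
\dim V_\lambda\ge\lambda^n/C,\qquad C^{-1}\lambda^s\|q\|_0\le\|q\|_s\le C\lambda^s\|q\|_0\quad(q\in V_\lambda,\ |s|\le m).
\end{equation}
Indeed, the upper bound for $s=m$ holds because the supports are disjoint. For $s=-m$ it holds because $q=\lambda^{-m}\partial_1^mq_0$ with $\|q_0\|_0=C\|q\|_0$. Interpolation gives the other $s$, and $\|q\|_0^2\le\|q\|_s\|q\|_{-s}$ gives the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm1}]
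Since $C_0^\infty(\Omega)$ is dense in $X$, after decreasing $r$ we may assume that $c-1,f\in C_0^\infty(\Omega)$ and $f\ne0$. Choose $B$ so that $\Delta f$ has no zeros in $\bar B$. Let $d>0$ be the distance from $\bo$ to the union of $\bar B$ and the supports of $c-1$ and $f$. Set $\kappa=\min\{1,d/(4\max c)\}$.

Let $N=\lceil|\log\eps|\rceil$ and $\lambda=AN$, with a large constant $A$ to be chosen. Consider the sphere
\[
\mathcal S=\{q\in V_\lambda;\ \|q\|_0=\eta\lambda^{-m}\}.
\]
By \eqref{V}, we can fix $\eta>0$ so that $\|q\|_m<r/2$ and $|q|\le c/2$ on $\mathcal S$. Until $A$ is fixed, the constants $C$ do not depend on $A$, $N$ or $q$.

Let $u_q$ solve \eqref{1} with speed $c+q$ and source $f$, and let $v_q=\phi_N*u_q$, the convolution in $t$. Then $v_q$ is even in $t$, so it solves \eqref{1} with speed $c+q$ and source
\[
f_q=\int\phi_N(t)u_q(t)\,\d t.
\]
By finite speed of propagation, $f_q\in C_0^\infty(\Omega)$. Proposition~\ref{pr1} gives $\|u_q(t)-f\|_m\le Ct^2$. Hence, by \eqref{phi},
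\begin{equation}\label{fq}
\|f_q-f\|_m\le C/N,
\end{equation}
which is less than $r/2$ for large $N$.

The numbers $\partial_t^j\partial_x^\alpha v_q(y_i)$, with indices as in \eqref{a2}, define a continuous map from $\mathcal S$ to $\R^{2\nu N^n}$. For large $A$, we have $\dim V_\lambda>2\nu N^n$. By the Borsuk--Ulam theorem, this map takes the same value at some $q$ and $-q$. Set $c_\pm=c\pm q$ and $f_\pm=f_{\pm q}$.

The difference $v=v_q-v_{-q}$ solves the free wave equation in $\R\times U(d)$ and satisfies \eqref{a2}. It satisfies \eqref{a1} by \eqref{phi} and Proposition~\ref{pr1}. Proposition~\ref{pr3} shows that the data differ by at most $e^{-N}\le\eps$. On the other hand, $\|c_+-c_-\|_s=2\|q\|_s\ge\lambda^{s-m}/C$.

It remains to separate the sources. Set $F_\pm=c_\pm^2\Delta f_\pm=\int\phi_N\,\partial_t^2u_{\pm q}\,\d t$. Then
\begin{equation}\label{df}
\Delta(f_+-f_-)=-\frac{4cq}{(c_+c_-)^2}F_++c_-^{-2}(F_+-F_-).
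\end{equation}
By Proposition~\ref{pr1} and \eqref{phi}, $\|F_+-c_+^2\Delta f\|_{m-1}\le CN^{-1/2}$. So for large $N$, $F_+$ has a constant sign in $B$, and $|F_+|\ge1/C$ there.

Next, $w=\partial_t(u_q-u_{-q})$ solves
\[
(c_+^{-2}\partial_t^2-\Delta)w=\frac{4cq}{(c_+c_-)^2}\,\partial_t^3u_{-q},\qquad w|_{t=0}=0,\quad w_t|_{t=0}=4cq\Delta f.
\]
The function $\partial_t^3u_{-q}$ is uniformly bounded by Proposition~\ref{pr1}. The energy estimate yields $\|w(t)\|_1\le C\|q\|_0$ for $|t|\le\kappa$. Since $F_+-F_-=-\int\phi_N'w\,\d t$, we get $\|F_+-F_-\|_1\le CN\|q\|_0$. Multiply \eqref{df} by $q$ and integrate. As $c_-^{-2}$ is bounded in $C^1$,
\[
\Big|\int(f_+-f_-)\Delta q\,\d x\Big|\ge C^{-1}\|q\|_0^2-CN\|q\|_{-1}\|q\|_0\ge\big(C^{-1}-C'/A\big)\|q\|_0^2.
\]
Fix $A$ so large that the last factor is positive. Since $\|\Delta q\|_{-s}\le C\lambda^{2-s}\|q\|_0$, we obtain $\|f_+-f_-\|_s\ge\lambda^{s-m-2}/C$.
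\end{proof}

\section{The linearized operator at a constant speed}
We need an algebraic fact. Let $\d\omega$ be the normalized measure on $S^{n-1}$. For a homogeneous polynomial $Q$, set
\[
\mathcal MQ(\theta)=\int_{S^{n-1}}Q(\theta-\omega)\,\d\omega,\qquad[Q]=\|\mathcal MQ\|_{L^2(S^{n-1})}.
\]

\begin{proposition}\label{pr4}
We have $\|Q\|_{L^2(S^{n-1})}\le[Q]$. If $\deg Q+|\alpha|\le L$, then
\begin{equation}\label{alg}
\Big\|\int\omega^\alpha Q(\,\cdot-\omega)\,\d\omega\Big\|_{L^2(S^{n-1})}\le(L+n+3)^{|\alpha|}[Q].
\end{equation}
\end{proposition}
\begin{proof}
Write $Q=\sum_{2j+l=k}|\xi|^{2j}H_l$, where $k=\deg Q$ and $H_l$ is harmonic and homogeneous of degree $l$. Let $(a)_j=a(a+1)\cdots(a+j-1)$. Pizzetti's formula reads $\mathcal M=\sum_i\Delta^i/(4^ii!\,(n/2)_i)$, and
\[
\Delta(|\xi|^{2j}H_l)=4j(j+l+n/2-1)|\xi|^{2j-2}H_l.
\]
So on the unit sphere $\mathcal MQ=\sum\mu_{j,l}H_l$, where by the Chu--Vandermonde identity
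\[
\mu_{j,l}=\sum_{i=0}^j\frac{(-j)_i(1-j-l-n/2)_i}{i!\,(n/2)_i}=\frac{(j+l+n-1)_j}{(n/2)_j}\ge1.
\]
The $H_l$ are orthogonal, which proves the first claim.

Multiplication by $\xi_i$ sends the component $(j,l)$ to the components $(j,l+1)$ and $(j+1,l-1)$, and each of these two maps has norm at most $1$ in $L^2(S^{n-1})$. Moreover,
\[
\frac{\mu_{j,l+1}}{\mu_{j,l}}=\frac{k+n-1}{j+l+n-1}\le2,\qquad\frac{\mu_{j+1,l-1}}{\mu_{j,l}}=\frac{k+n-1}{j+n/2}\le k+n.
\]
Hence $[\xi_iQ]\le(k+n+2)[Q]$. Writing $\omega=\theta-(\theta-\omega)$, we bound the left side of \eqref{alg} by $\sum_{\beta\le\alpha}\binom\alpha\beta[\xi^\beta Q]$, and \eqref{alg} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For the lower bound, fix $f\in\mathcal F\cap C_0^\infty(\Omega)$ and a ball $B\Subset\Omega$. Take $d$, $\kappa$, $N$, $\lambda$ as in section~\ref{sec3}, with $c=1$. The source $f_0=\int\phi_Nu\,\d t$ has integral $1$, so $f_0\in\mathcal F$ for large $N$, by \eqref{fq}.

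For $p\in V_\lambda$, let $z_p$ solve \eqref{lin} with zero Cauchy data. Then $\|z_p(t)\|_m\le C\|p\|_m$ for $|t|\le T+2$. The function $v=\phi_N*z_p$ solves the linearized problem at $(1,f_0)$ with $\delta f=\int\phi_Nz_p\,\d t\in X$. The conditions \eqref{a2} are linear in $p$, and there are fewer of them than $\dim V_\lambda$. So they hold for some $p$ with $\|p\|_0=\eta\lambda^{-m}$, where $\eta$ is fixed so that $\|\delta f\|_m+\|p\|_m\le1$. By Proposition~\ref{pr3}, $\Phi(\eps)\ge\eta\lambda^{-m}$.

For the upper bound, let $f,\delta f,p$ be as in the definition of $\Phi(\eps)$. By Huygens' principle and Duhamel's formula, $u=0$ in $\bar\Omega$ for $|t|>\diam\Omega$, and $z=0$ in $\bar\Omega$ for $|t|>2\diam\Omega$.

We use the estimate of \cite{LLT} for the Dirichlet problem with zero Cauchy data: the energy of the solution and the $L^2$ norm of its normal derivative are bounded by the $H^1$ norm of the boundary data plus the $L^1_tL^2_x$ norm of the right-hand side. Apply it forward in time outside $\Omega$, and backward from $t=T$ inside $\Omega$. Since $|\Delta u|\le C$, we get
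\begin{equation}\label{LLT}
\|\partial_\nu z\|_{L^2([0,T]\times\bo)}\le C\eps,\qquad\|\delta f\|_0\le C(\eps+\|p\|_0).
\end{equation}
It is therefore enough to estimate $p$.

For $x\in\Omega$ and $\tau>0$, Fourier inversion gives
\[
\int u(t,x)e^{\i\tau t}\,\d t=C_n\tau^{n-1}\int\hat f(\tau\omega)e^{\i\tau\omega\cdot x}\,\d\omega,\qquad C_n\ne0.
\]
Both sides are entire, so this holds for all complex $\tau$. Multiply \eqref{lin} by $e^{\i\tau(t-\theta\cdot x)}$, $|\theta|=1$, and integrate over $\R\times\Omega$. On the right, $\Delta u=u_{tt}$ gives $-C_n\tau^{n+1}G(\tau,\theta)$, where
\[
G(\tau,\theta)=\int\hat p(\tau(\theta-\omega))\hat f(\tau\omega)\,\d\omega.
\]
On the left, Green's formula leaves only the Cauchy data of $z$ on $[-T,T]\times\bo$. Since $z$ is even, \eqref{LLT} implies $|G|\le C\eps$ on the circle $|\tau|=1$. So the Taylor coefficients of $G$ in $\tau$ satisfy $|G_k(\theta)|\le C\eps$.

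Expand $\hat p=\sum Q_k$ into homogeneous polynomials, and write $\hat f=\sum a_\alpha\xi^\alpha$. Then $a_0=1$, $\sum_{|\alpha|=i}|a_\alpha|\le C^i$, and
\[
G_k(\theta)=\mathcal MQ_k(\theta)+\sum_{1\le|\alpha|\le k}a_\alpha\int\omega^\alpha Q_{k-|\alpha|}(\theta-\omega)\,\d\omega.
\]
By Proposition~\ref{pr4}, for $k\le L$ we have
\[
[Q_k]\le C\eps+\sum_{i=1}^k(CL)^i[Q_{k-i}],
\]
and by induction $[Q_k]\le C\eps(2CL)^k$.

If $\Omega\subset\{|x|<R\}$, we also have $|Q_k(\xi)|\le C(R|\xi|)^k/k!$. Use this for $k>L$ in the ball $|\xi|\le L/(e^2R)$, and use $\|p\|_m\le1$ outside that ball. For large $L$, the result is
\[
\|p\|_0\le\eps(CL)^{2L+n}+CL^{n/2}e^{-L}+CL^{-m}.
\]
Take $L=\lfloor|\log\eps|/(4\log|\log\eps|)\rfloor$. Then $(CL)^{2L}\le\eps^{-1/2}$ for small $\eps$, so $\|p\|_0\le CL^{-m}$. Injectivity follows by scaling and letting $\eps\to0$.
\end{proof}

\section{Recovery of both the speed and the source for a generic source}
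Fix a non-trapping $c$. Let $\partial_-S\Omega$ be the connected set of unit vectors on $\bo$ pointing strictly into $\Omega$. For $\zeta\in\partial_-S\Omega$, let $\gamma_\zeta$ be the corresponding unit speed geodesic, extended to all times, and let $\ell(\zeta)$ be its exit time. Choose a dense sequence $\zeta_i$. Let $x_i\in\Omega$ be the midpoint $\gamma_{\zeta_i}(\ell(\zeta_i)/2)$, and let $\xi_i$ be the covector dual to the velocity there, so that $c(x_i)|\xi_i|=1$. With a fixed real $0\ne\psi\in C_0^\infty$, define the wave packets
\[
e_{i,h}(x)=h^{-n/4}\psi\Big(\frac{x-x_i}{\sqrt h}\Big)\cos\frac{(x-x_i)\cdot\xi_i}h.
\]
Let $\mathcal U_{ij}$ be the set of $f\in X$ such that
\[
\|A(-P)^Nf-e_{i,h}\|_0<1/j\quad\text{for some $A>0$, some integer $N\ge1$, and some $h\in(0,1/j)$}.
\]

\begin{proposition}\label{pr5}
The set $\mathcal R_c:=\bigcap_{i,j}\mathcal U_{ij}$ is a dense $G_\delta$ in $X$.
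\end{proposition}
\begin{proof}
Each $\mathcal U_{ij}$ is open. Given $f_0\in X$ and $k$, fix $N$ with $2N-1>k$, and set $f=f_0+h^{2N-1}e_{i,h}$. Then $f\in X$ for small $h$, and $\|f-f_0\|_k\to0$ as $h\to0$. Since $c(x_i)|\xi_i|=1$,
\[
h(-P)^Nf=h(-P)^Nf_0+(-h^2P)^Ne_{i,h}=e_{i,h}+O_{L^2}(h^{1/2}).
\]
So $\mathcal U_{ij}$ is dense, and Baire's theorem applies.
\end{proof}

The point of this definition is that applying $-P$ to the source amounts to applying $-\partial_t^2$ to the data, and the latter operation does not involve the speed.

\begin{proof}[Proof of Theorem~\ref{thm3}]
A tilde marks objects related to $(\tilde c,\tilde f)$. We have $u=\tilde u$ in $E$. Both speeds equal $1$ to infinite order on $\bo$, so $\bo$ is strictly convex for both metrics. Hence $\ell$ and $\tilde\ell$ are continuous, the latter with values in $(0,\infty]$, and both tend to $0$ at tangential directions. Therefore
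\[
Z=\{\zeta\in\partial_-S\Omega;\ \tilde\ell(\zeta)<T+\ell(\zeta)/2\}
\]
is open and not empty.

We show first that the lens data agree at each $\zeta_i\in Z$. We drop $\zeta_i$ from the notation $\gamma,\tilde\gamma,\ell,\tilde\ell$. Since $f\in\mathcal R_c$, there are $A_j$, $N_j$ and $h_j\to0$ such that $\varphi_j=A_j(-P)^{N_j}f$ satisfies $\|\varphi_j-e_{i,h_j}\|_0\to0$. Set
\[
w_j=A_j(-\partial_t^2)^{N_j}u,\qquad\tilde w_j=A_j(-\partial_t^2)^{N_j}\tilde u.
\]
These solve \eqref{1} for the pairs $(c,\varphi_j)$ and $(\tilde c,\tilde\varphi_j)$, where $\tilde\varphi_j=A_j(-\tilde P)^{N_j}\tilde f$, and they coincide in $E$. The sequence $\tilde\varphi_j$ is bounded in $L^2$. This follows from Proposition~\ref{pr2}(a) for $\tilde c$ if $T<\infty$, and from Proposition~\ref{pr2}(b) for both speeds if $T=\infty$.

So $w_j$ and $\tilde w_j$ are bounded in $L^2_{\rm loc}(\R^{1+n})$. Along a subsequence, they have semiclassical defect measures $\mu$ and $\tilde\mu$ at the scale $h_j$, and $\mu=\tilde\mu$ over $E$. Each measure is supported in the characteristic set of its wave operator and is invariant under the corresponding bicharacteristic flow \cite[Chapter~5]{Z}. Also, $w_j$ differs from $\cos(t\sqrt{-P})e_{i,h_j}$ by $o(1)$ in $L^2_{\rm loc}$. By the propagation of coherent states, the support of $\mu$ is the union of the four bicharacteristics through $(t,x,\tau,\xi)=(0,x_i,\pm1,\pm\xi_i)$. They lie over the curves $t\mapsto\gamma(\ell/2\pm t)$.

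Take one of them over $\gamma(\ell/2+t)$. For $t$ slightly less than $-\ell/2$ it lies over $E$, because $\ell<2T$. There it belongs to the support of $\tilde\mu$. Hence so does its continuation by the flow of $\tilde c$, which lies over $\tilde\gamma(\ell/2+t)$. This curve leaves $\bar\Omega$ at the time $\tilde\ell-\ell/2<T$. Right after that, the continuation is over $E$ again, and so it is in the support of $\mu$.

Consequently, $\tilde\gamma(\ell/2+t)$ leaves $\bar\Omega$ at the same time, at the same point and with the same velocity as one of the curves $\gamma(\ell/2\pm t)$. In both cases $\tilde\ell=\ell$. The minus sign would mean that $\tilde\gamma$ exits at its entry point with the opposite velocity. Then $\tilde\gamma(\ell-t)=\tilde\gamma(t)$, and the velocity would vanish at $t=\ell/2$. So the sign is plus, and the lens data agree at $\zeta_i$.

By continuity, they agree on the closure of $Z$ in $\partial_-S\Omega$. There $\tilde\ell=\ell<T+\ell/2$, so $Z$ is closed. Thus $Z=\partial_-S\Omega$, which proves the first claim.

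It follows that $\tilde c$ is non-trapping. Indeed, consider the unit vectors over $\bar\Omega$ whose backward $\tilde g$-geodesic leaves $\bar\Omega$. This set is open. It is also compact, being the image under the flow of $\{(\zeta,t);\ \zeta\in\overline{\partial_-S\Omega},\ 0\le t\le\tilde\ell(\zeta)\}$. So it is the whole unit sphere bundle.

In case (a), we recall Croke's argument \cite{Cr}. By Santal\'o's formula, $\Vol_g(\Omega)=\Vol_{\tilde g}(\Omega)$. A $\tilde g$-shortest path between two boundary points is a geodesic, so there is a $g$-geodesic with the same endpoints and length. Hence $\dist_{\tilde g}\ge\dist_g$ on $\bo\times\bo$. With $\beta=c/\tilde c$, condition (a) then gives $\int_0^{\ell(\zeta)}\beta(\gamma_\zeta(t))\,\d t\ge\ell(\zeta)$ for all $\zeta$. Applying Santal\'o's formula again, we get
\[
\int_\Omega(\beta-1)\,\d\!\Vol_g\ge0=\int_\Omega(\beta^n-1)\,\d\!\Vol_g.
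\]
Since $\beta^n-1>n(\beta-1)$ unless $\beta=1$, we conclude that $\tilde c=c$.

In case (b), we use the lens rigidity theorem of Stefanov, Uhlmann and Vasy \cite{SUV}: if $n\ge3$, two speeds agree on $\bo$, the boundary is strictly convex for both, one of them admits a strictly convex foliation, and their lens data coincide, then they are equal.

In both cases, Proposition~\ref{pr2} applied to $f-\tilde f$ gives $\tilde f=f$.
\end{proof}

\begin{remark}
The sets $\mathcal U_{ij}$ are also dense in the closed cone $\{f\in X;\ f\ge0\}$, since in the proof of Proposition~\ref{pr5} we may take $f_0>0$ in $\Omega$. So the theorem holds for generic non-negative sources as well.
\end{remark}

\begin{remark}
In a recent preprint, Alexakis and Lassas \cite{AL} prove lens rigidity of non-trapping surfaces with convex boundary. An isometry between $g$ and $\tilde g$ fixing $\bo$ is conformal, and hence is the identity. With their result, Theorem~\ref{thm3} gives generic uniqueness for every non-trapping speed when $n=2$.
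\end{remark}

\section{An example of non-uniqueness}
We use the classical fact that in one dimension, the wave transmitted through a layer does not depend on the position of the layer. For the one dimensional inverse problem with transmission data, see \cite{RS}.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Choose $a_0\in(\rho,R)$ with $T<2a_0-\rho+R$, and set $\eta=(R-a_0)/2$. Let $0\ne b\in C_0^\infty((0,\eta))$ satisfy $-1<b\le0$. The speeds
\[
c_a(x)=1+b(|x|-a),\qquad a_0\le a\le a_0+\eta,
\]
are distinct, and they are as close to $1$ as we like if $b$ is small. With $r=|x|$, the function $ru$ solves $W_{tt}=c_a^2W_{rr}$ in $r>0$ and vanishes at $r=0$. Its Cauchy data are $(F,0)$, where $F$ is the odd extension of $rf(r)$.

Let $V$ solve $V_{tt}=(1+b(r))^2V_{rr}$ on the whole line, with $V=\frac12F(r-t)$ for $t\le-\rho$. Then
\[
V=\tfrac12F(r-t)+G(r+t)\quad\text{for }r\le0,\qquad V=H(t-r)\quad\text{for }r\ge\eta,
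\]
where $G=0$ on $(-\infty,-\rho]$. Neither $G$ nor $H$ depends on $a$. For $t,r\ge0$, the function
\[
W(t,r)=V(t-a,r-a)+\tfrac12F(r+t)
\]
solves the same equation as $ru$, with the same Cauchy data. Moreover, $W(t,0)=G(t-2a)$ vanishes for $t\le2a-\rho$. Since $c_a\le1$, finite speed of propagation gives $ru=W$ for $0\le t\le2a-\rho+r$. Hence $\Lambda_{c_a}f=H(t-R)/R$ on $[0,T]\times\bo$, for every $a$.
\end{proof}

\end{document}
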